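\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\tdeg}{\mathop{\mathrm{tr.deg}}\nolimits}
\newcommand{\Mat}{\mathop{\mathrm{Mat}}\nolimits}
\newcommand{\GL}{\mathop{\mathrm{GL}}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\kb}{\overline{k}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ol}{\overline}

\title{Algebraic independence of the Carlitz period and the positive characteristic multizeta values at $(n,\dots,n)$ in all depths}
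\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pit$ be the Carlitz period and let $\zeta$ denote Thakur's multizeta values for $\Fq[\theta]$.
For every $q$ and every $n\geq1$, we determine all algebraic relations among
$\pit,\zeta(n),\zeta(n,n),\zeta(n,n,n),\dots$.
If $n$ is prime to $q$ and is neither a multiple nor a divisor of $q-1$, there is none.
In the other cases the relations are generated by one explicit relation, or by two when $q=2$ and $n$ is a power of $2$.
In depth two this answers a question of Mishiba.
We also treat infinitely many $n$ simultaneously.
For $q=3$ and $q=4$ this covers all $n$ which are not divisible by $q-1$.
\end{abstract}

\section{Introduction}
Let $q$ be a power of a prime $p$.
Put $k:=\Fq(\theta)$ and $k_\infty:=\Fq(\!(\theta^{-1})\!)$.
We write $\mathbb{C}_\infty$ for the completion of an algebraic closure of $k_\infty$, and $\kb$ for the algebraic closure of $k$ in it.
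Let $S_d(n)$ be the sum of $a^{-n}$ over the monic $a\in\Fq[\theta]$ of degree $d$.
The multizeta values (MZVs) of Thakur (\cite{Tha}) and the Carlitz period are
$$\zeta(n_1,\dots,n_r):=\sum_{d_1>\cdots>d_r\geq0}S_{d_1}(n_1)\cdots S_{d_r}(n_r),\qquad
\pit:=(-\theta)^{\frac{q}{q-1}}\prod_{i\geq1}\bigl(1-\theta^{1-q^i}\bigr)^{-1}.$$
As usual, the multiples of $q-1$ are called ``even'' and the other integers ``odd''.
This paper is about the values $\zeta(\{n\}^r):=\zeta(n,\dots,n)$ with $r$ equal entries.

Since $\zeta(\{pn\}^r)=\zeta(\{n\}^r)^p$, it suffices to consider $n$ prime to $p$.
Three kinds of relations are known.
\begin{itemize}
\item[(R1)] If $r=1$ and $n$ is ``even'', then $\zeta(n)\in\pit^n\cdot k^\times$ (Carlitz \cite{Carl}).
\item[(R2)] If $nr=q-1$, then $\sum_dS_d(n)^r=\zeta(q-1)\in\pit^{q-1}\cdot k^\times$,
because $S_d(j)=S_d(1)^j$ for $j\leq q$.
By Newton's formula, the left side is $\pm r\zeta(\{n\}^r)$ plus a polynomial in the $\zeta(\{n\}^j)$ with $j<r$.
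\item[(R3)] If $q=2$ and $(n,r)=(1,2)$, then $\zeta(1,1)=\zeta(2)/(\theta^2+\theta)\in\pit^2\cdot k^\times$ (\cite[Theorem 5.10.13]{Tha}).
\end{itemize}
We call a pair $(n,r)$ with $p\nmid n$ {\it exceptional} if it occurs in this list.
For such a pair, $\zeta(\{n\}^r)$ is a polynomial over $k$ in $\pit$ and the $\zeta(\{n\}^j)$ with $j<r$.

Chang and Yu (\cite{ChYu}) found all algebraic relations in depth one.
Mishiba (\cite{Mi1}) proved that $\pit$, $\zeta(n)$ and $\zeta(n,n)$ are algebraically independent when $2n$ is ``odd''.
For any ``odd'' $n$, he showed that they can be dependent only if $\zeta(n)^2-2\zeta(n,n)\in\pit^{2n}\cdot k^\times$.
He left open when this happens, and what happens for ``even'' $n$.
He later treated further families under conditions on the entries (\cite{Mi2}, \cite{Mi3}).
The main theorem of \cite{Mi3} allows any depth, but requires distinct ``odd'' entries.

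Much is now known about the algebra of all MZVs.
It is graded by weight (\cite{Chan}), it has a linear basis indexed by tuples with entries at most $q$ (\cite{ND}, \cite{CCM}, \cite{IKLNP}),
and it is a polynomial algebra (\cite{Lai}).
For a given $q$ and a given weight, these results reduce the search for relations to a finite computation.
They do not give the outcome of that computation for all $n$ and $r$.
Our first theorem says that the list above is complete.

\begin{theo}\label{main}
Let $n\geq1$ be prime to $p$.
Then $\pit$ and the values $\zeta(\{n\}^r)$, where $r\geq1$ and $(n,r)$ is not exceptional, are algebraically independent over $\kb$.
\end{theo}

We can also let $n$ vary.

\begin{theo}\label{joint}
Let $N$ be a set of positive integers prime to $p$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $q\geq3$, and each element of $N$ is congruent modulo $q-1$ to some power $p^j$ with $j\geq0$;
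\item[$(b)$] the elements of $N$ are pairwise coprime and greater than $q$.
\end{itemize}
Then $\pit$ and the values $\zeta(\{n\}^r)$, where $n\in N$, $r\geq1$ and $(n,r)$ is not exceptional, are algebraically independent over $\kb$.
\end{theo}

\begin{rema}
In characteristic zero, every multiple zeta value at $(n,\dots,n)$ is a polynomial in single zeta values.
For even $n$ it is a rational multiple of a power of $\pi$.
By contrast, if $n>q-1$ is ``even'' and prime to $p$, then all the $\zeta(\{n\}^r)$ are algebraically independent.
\end{rema}

Applying Theorem \ref{main} to the prime-to-$p$ part of $n$, we answer the question in \cite[Remark 1.3]{Mi1}.

\begin{coro}
Let $n\geq1$.
The values $\pit$, $\zeta(n)$, $\zeta(n,n)$ are algebraically independent over $\kb$ if and only if $n$ is ``odd'' and $2n$ is not of the form $p^e(q-1)$.
If $n$ is ``even'', then $\pit$ and $\zeta(n,n)$ are algebraically independent, except when $q=2$ and $n$ is a power of $2$.
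\end{coro}

When $q$ is $3$ or $4$, every ``odd'' integer satisfies the congruence in $(a)$.
This extends the independence theorem of Chang and Yu to all depths.

\begin{coro}\label{q34}
Let $q\in\{3,4\}$.
Then $\pit$ and all $\zeta(\{n\}^r)$, with $n$ ``odd'' and prime to $p$ and with $(n,r)\neq(1,q-1)$, are algebraically independent over $\kb$.
\end{coro}

\begin{rema}
Some hypothesis on $N$ is necessary.
If $1<n<q$, then $\zeta(\{n\}^r)$ is a polynomial in the $\zeta(\{1\}^j)$, so Corollary \ref{q34} fails for every $q\geq5$.
Relations also occur among larger entries: for $q\geq5$ and $p\neq2$, formula (\ref{AT}) below gives $S_d(4q-2)=S_d(2q-1)^2$.
We do not determine the relations for an arbitrary set $N$.
\end{rema}

Section \ref{review} recalls the results of Anderson--Thakur and Papanikolas which turn the problem into one about functions of a variable $t$.
Theorem \ref{main} is proved in Section \ref{proof1} and Theorem \ref{joint} in Section \ref{proof2}.
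The argument runs as follows.
The $\zeta(\{n\}^r)$ are the elementary symmetric functions of the $S_d(n)$.
We replace them by the components of the Witt vectors $\sum_d[S_d(n)^m]$ with $p\nmid m$.
An algebraic relation then forces a single sum, such as $\sum_dS_d(n)^m$, to telescope.
To decide when this occurs, we regard $\theta$ as the variable and reduce at the place $t=\infty$.
Telescoping implies that $\binom{n/(q-1)}{j}\equiv0 \bmod p$ for $n/q\leq j<mn/q$.
By Lucas' theorem, this leaves only the known relations and one explicit family of pairs $(n,m)$.
The next term of the expansion at $t=\infty$ excludes that family.

\section{Review of $t$-motives}\label{review}
Let $\T\subset\mathbb{C}_\infty[\![t]\!]$ be the Tate algebra of the closed unit disc and $\LL$ its field of fractions.
The twist $f\mapsto f^{(d)}$ raises the coefficients of $f$ to the power $q^d$.
The subfield of $\LL$ fixed by $f\mapsto f^{(1)}$ is $F:=\Fq(t)$ (\cite[\S3.3]{Papa}).
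The function
$$\Omega:=(-\theta)^{-\frac{q}{q-1}}\prod_{i\geq1}\bigl(1-t/\theta^{q^i}\bigr)\in\T^\times$$
is transcendental over $K:=\kb(t)$. It satisfies $\Omega^{(1)}=\Omega/(t-\theta^q)$ and $\Omega|_{t=\theta}=1/\pit$.
We put $K_0:=K(\Omega)$.
The only result we need about $t$-motives is the following.

\begin{theo}[{\cite[Theorems 4.3.1, 4.5.10, 5.2.2]{Papa}}]\label{papa}
Let $\Phi\in\Mat_{r\times r}(\kb[t])$ have determinant $c(t-\theta)^e$ with $c\in\kb^\times$, and let $\Psi\in\GL_r(\T)$ satisfy $\Psi^{(-1)}=\Phi\Psi$.
Then the entries of $\Psi$ are entire, and $\tdeg_KK(\Psi)=\tdeg_{\kb}\kb(\Psi|_{t=\theta})$.
\end{theo}

Define $g_i,h_n\in F[Y]$ by
$$g_i:=\prod_{j=0}^{i-1}\frac{t^{q^i}-Y^{q^j}}{t^{q^i}-t^{q^j}},\qquad
\sum_{n\geq1}h_nx^{n-1}:=\Bigl(1-\sum_{i\geq0}g_ix^{q^i}\Bigr)^{-1},$$
and put $s_n:=h_n(\theta^q)\Omega^n$.
Since $\deg g_i<q^i/(q-1)$, we have $\deg h_n<n/(q-1)$. Hence $s_n^{(d)}\to0$ as $d\to\infty$.
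Up to a Carlitz factorial in $t$, the polynomial $h_n(\theta^q)$ is the Anderson--Thakur polynomial $H_{n-1}$.
The interpolation formula of \cite{AT90} reads
\begin{equation}\label{AT}
s_n^{(d)}|_{t=\theta}=S_d(n)/\pit^n\qquad(d\geq0).
\end{equation}
Let $z_{n,r}\in F\cdot\T$ be the $r$-th elementary symmetric function of $s_n,s_n^{(1)},s_n^{(2)},\dots$.
Then $z_{n,r}|_{t=\theta}=\zeta(\{n\}^r)/\pit^{nr}$ and $z_{n,r}=z_{n,r}^{(1)}+s_nz_{n,r-1}^{(1)}$.

These functions occur in the period matrices of \cite{AT09}.
Fix $r$, and take $0\neq b\in\Fq[t]$ with $bh_n\in\Fq[t,Y]$.
Let $\Phi$ and $\Psi$ be the matrices indexed by $0,\dots,r$ whose only non-zero entries are
$$\Phi_{ii}=(t-\theta)^{(r-i)n},\qquad\Phi_{i,i-1}=bh_n(\theta)(t-\theta)^{(r-i+1)n},$$
$$\Psi_{ij}=\Omega^{(r-i)n}b^{i-j}z_{n,i-j}\quad(j\leq i).$$
Then $\Psi^{(-1)}=\Phi\Psi$.
Apply Theorem \ref{papa} to a direct sum of such matrices. For any finite set $N$ and any $r\geq1$, we get
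\begin{equation}\label{tdeg}
\tdeg_{\kb}\kb\bigl(\pit,\zeta(\{n\}^j)\mid n\in N,\ j\leq r\bigr)=1+\tdeg_{K_0}K_0\bigl(z_{n,j}\mid n\in N,\ j\leq r\bigr).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{Difference equations and Witt vectors}
The first two lemmas are of Ostrowski--Kolchin type.
For related statements in characteristic $p$, see \cite{ChYu} and \cite[\S4.3.2]{Pell}.

\begin{lemm}\label{ostr}
Let $F\subset K'\subset\LL$ be a field stable under $f\mapsto f^{(1)}$, and let $y_1,\dots,y_s\in\LL$ satisfy $a_j:=y_j^{(1)}-y_j\in K'$.
If the $y_j$ are algebraically dependent over $K'$, then $A(y)\in K'$ for some non-zero additive polynomial $A\in F[X_1,\dots,X_s]$.
\end{lemm}

\begin{proof}
Fix a monomial order.
Among the non-zero $Q\in K'[X]$ with $Q(y)=0$, choose a monic one with the smallest leading monomial.
The polynomial $Q^{(1)}(X+a)$ vanishes at $y$ and has the same leading term, so it equals $Q$.
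Therefore the coefficients of $A(X):=Q(y+X)$ are fixed by the twist, and $A\in F[X]$.
For $c\in F^s$, the polynomial $Q(X+c)-Q(X)-A(c)$ vanishes at $y$, so it is zero by minimality.
Thus $A(X+c)=A(X)+A(c)$. As $F$ is infinite, $A$ is additive.
Finally $A(y)=-A(-y)=-Q(0)\in K'$.
\end{proof}

We call $U\in K\Omega^w$ {\it exact} if $U=G-G^{(1)}$ for some $G\in K\Omega^w$.

\begin{lemm}\label{weight}
Let $y_1,\dots,y_s\in\LL$ satisfy $U_j:=y_j-y_j^{(1)}\in K\Omega^{w_j}$ with $w_j\geq1$.
Assume that $w_i/w_j$ is a power of $p$ only when $w_i=w_j$.
If the $y_j$ are algebraically dependent over $K_0$, then for some $w$ a non-trivial $F$-linear combination of the $U_j$ with $w_j=w$ is exact.
\end{lemm}

\begin{proof}
Lemma \ref{ostr} gives $A(U)=b-b^{(1)}$ with $b\in K_0$.
Expand $b$ in $K(\!(\Omega)\!)$ and compare coefficients; the twist preserves each $K\Omega^i$.
By the assumption on the $w_j$, there are $w$ and $e$ such that
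$$\sum_{w_j=w}c_jU_j^{p^e}=G-G^{(1)},\qquad G\in K\Omega^{wp^e},$$
with $c_j\in F$ not all zero.
Write $c_j=\sum_lt^lc_{jl}^{p^e}$ and $G=\sum_lt^lG_l^{p^e}$, where $0\leq l<p^e$, $c_{jl}\in F$ and $G_l\in K\Omega^w$.
These $t^l$ are linearly independent over $K^{p^e}$. Hence $\sum_jc_{jl}U_j=G_l-G_l^{(1)}$ for every $l$.
\end{proof}

Let $W$ denote the $p$-typical Witt vectors, with Verschiebung $V$ and Teichm\"uller map $[\,\cdot\,]$.
Components are numbered from $0$, and the twist acts on them one by one.

\begin{lemm}\label{witt}
Let $\bx_1,\dots,\bx_s\in W(\LL)$ satisfy $\mathbf{a}_j:=\bx_j^{(1)}-\bx_j\in W(K_0)$.
If their $0$-th components are algebraically independent over $K_0$, then so are all their components.
\end{lemm}

\begin{proof}
Let $\ell\geq1$. Suppose that the components $x_{j,i}$ with $i<\ell$ are algebraically independent, and let $K_\ell$ be the field they generate over $K_0$.
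This field is stable under the twist, and it contains $x_{j,\ell}^{(1)}-x_{j,\ell}$.
If the $x_{j,\ell}$ are dependent over $K_\ell$, Lemma \ref{ostr} gives an additive $A\neq0$ with $b:=A(x_{1,\ell},\dots,x_{s,\ell})\in K_\ell$.

Consider the Witt vectors $\mathbf{X}_j:=(x_{j,0},\dots,x_{j,\ell-1},X_j)$ of length $\ell+1$ over the polynomial ring $K_\ell[X]$.
Extend the twist to an endomorphism $\tau$ of this ring by $\tau\mathbf{X}_j=\mathbf{X}_j+\mathbf{a}_j$.
Then $Q:=A(X)-b$ is fixed by $\tau$.
For $c\in F^s$, define a $K_0$-automorphism $\sigma$ of $K_\ell[X]$ by $\sigma\mathbf{X}_j=\mathbf{X}_j+V^{\ell-1}[c_j]$.
It commutes with $\tau$, it preserves $K_\ell$, and $\sigma X_j-X_j\in K_\ell$.
So $\sigma Q-Q$ is a twist-invariant element of $K_\ell$, that is, an element of $F$.
It follows that $\sigma^pQ=Q$.

On the other hand, $pV^{\ell-1}[c_j]=V^\ell[c_j^p]$. Thus $\sigma^p$ fixes $K_\ell$ and sends $X_j$ to $X_j+c_j^p$.
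Hence $A(c_1^p,\dots,c_s^p)=0$ for all $c\in F^s$, which contradicts $A\neq0$.
\end{proof}

\subsection{Reduction at $t=\infty$}
We now treat $t$ as a scalar and $\theta$ as a variable.
Viewing the twist as a substitution is familiar from Mahler's method (see \cite{Pell}).

Let $F_\infty:=\Fq(\!(t^{-1})\!)$, with $|t|>1$.
Let $\cR$ be the Tate algebra over $F_\infty$ in a variable $\eta$, with the Gauss norm $\|\cdot\|$.
If $\|U\|\leq1$, we write $\ol U\in\Fq[\eta]$ for the reduction of $U$.
The symbols $U(0)$ and $U(1)$ denote the values at $\eta=0$ and $\eta=1$.
For a function $U$ of $\eta$ over $F_\infty$ or over $\Fq$, we put
$$v(U):=\mathrm{ord}_{\eta=1}\bigl(U-U(1)\bigr).$$
Then $v(\ol U)\geq v(U)$. If $P$ is a power of $p$ and $U$ is a series in $\eta^P$, then $v(U)\geq P$.

Set
$$y:=\eta^{1-q},\qquad Y:=t^qy,\qquad\omega:=\eta\prod_{i\geq0}\bigl(1-tY^{-q^i}\bigr)\in\cR.$$
Note that $\ol\omega=\eta$, and that $y-1$ is a local parameter at $\eta=1$.
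Let $\vp$ be the endomorphism of $\cR$ given by $\eta\mapsto-t^{-q}\eta^q$.
It satisfies $\vp Y=Y^q$ and $\vp\omega=\omega/(t-Y)$.
For $U\in\eta\cR$ we have $\|\vp U\|\leq|t|^{-q}\|U\|$, so $U^+:=\sum_{d\geq0}\vp^dU$ converges.
If $\|U\|\leq1$, then $U^+$ and $U$ have the same reduction, and therefore
\begin{equation}\label{plus}
v(\ol U)\geq v(U^+).
\end{equation}

Let $\cA_w\subset K\Omega^w$ be the set of the $u(\theta^q)\Omega^w$ with $u\in F[Y]$ and $\deg u\leq w/(q-1)$.
For example, $s_n\in\cA_n$.
The rule $u(\theta^q)\Omega^w\mapsto u(Y)\omega^w$ is a ring homomorphism $\bigoplus_w\cA_w\to\cR$.
We use the same letter for an element of $\cA_w$ and for its image.

\begin{lemm}\label{exact}
Let $w\geq1$, and let $U=G-G^{(1)}\in\cA_w$ with $G\in K\Omega^w$.
Then $G,G^{(1)}\in\cA_w$, and in $\cR$ we have
$$G^{(1)}=\vp G,\qquad G(1)=0,\qquad U(0)=0,\qquad v(U^+)\geq w/q.$$
If moreover $\|U\|\leq1$, then $\|G\|\leq1$ and $v(\ol U)\geq w/q$, and $\ol U(1)=0$ when $w$ is ``odd''.
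\end{lemm}

\begin{proof}
Write $U=u(\theta^q)\Omega^w$ and $G=(t-\theta)^wf\Omega^w$ with $f\in K$. Then
$$(t-\theta)^wf-f^{(1)}=u(\theta^q).$$
If $f$ had a pole $\xi\notin\ol{\Fq}$, we could choose it so that $\xi^q$ is not a pole of $f$.
Then $f^{(1)}$ would be the only term with a pole at $\xi^q$, which is impossible.
So, after multiplying by a non-zero element of $\Fq[t]$, we have $f=\sum f_it^i\in\kb[t]$ and $u\in\Fq[t,Y]$.
Comparing the coefficients of $t^{i+w}$ gives $f_i\in\Fq[\theta]$, by descending induction on $i$.

Thus $f$ is a polynomial in $\theta$ over $F$, and $g:=f+u$ satisfies
$$g(X^q)=(t-X)^wf(X)\qquad\text{in }F[X].$$
If $\deg f>w/(q-1)$, the left side has degree $q\deg f>w+\deg f$, which is absurd.
Hence $G=g(\theta^q)\Omega^w$ and $G^{(1)}=f(\theta^q)\Omega^w$ lie in $\cA_w$.
The same identity shows that $\vp G=f(Y)\omega^w$, and that $g(Y)$ vanishes at $Y=t^q$ to order at least $w/q$.

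From $U=G-\vp G$ we get $U(0)=0$ and $G=G(0)+U^+$.
So $G(0)=-U^+(1)$ and $v(U^+)\geq w/q$.
If $w$ is ``odd'', then $\deg g<w/(q-1)$, so $G(0)=0$.
The remaining assertions follow by reduction.
\end{proof}

\begin{lemm}\label{sn}
We have $s_n\in\eta\cR$, $\|s_n\|=1$ and $v(s_n)\geq n/q$.
As a polynomial in $y$, $h_n$ has integral coefficients, and
$$\ol s_n=\eta^n\ol h_n,\qquad\ol h_n=\sum_{0\leq j<n/q}\binom{n/(q-1)}{j}(y-1)^j.$$
For $1\leq\rho\leq|t|^{q(q-1)}$, the Gauss norm of $h_n$ on the circle $|y|=\rho$ is at most $\rho^{(n-1)/q}$.
\end{lemm}

\begin{proof}
Let $i\geq1$. On the given circle, the factors of $g_i$ with $j\leq i-2$ have norm $1$.
The factor with $j=i-1$ is $(1-y)^{q^{i-1}}$ times a scalar of absolute value $1$.
So $g_i$ has norm $\rho^{q^{i-1}}$, and this gives the last assertion.
Taking $\rho=1$ and then $\rho>1$, we see that $\ol h_n$ is defined and has degree less than $n/q$.

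Next we work in $F_\infty[\![y-1]\!]$.
Put $\omega_*:=\omega/\omega(1)$ and $\omega_M:=\prod_{j=0}^{M-1}(t-Y^{q^j})/(t-t^{q^{j+1}})$.
Since $\omega=\vp^M\omega\cdot\prod_{j<M}(t-Y^{q^j})$, we have $\omega_*\equiv\omega_M$ modulo $(y-1)^{q^M}$.
Apply Lagrange interpolation to the monic polynomial $\prod_{j<M}(T-Y^{q^j})$ at the points $T=t,t^q,\dots,t^{q^M}$.
Its leading coefficient gives $\sum_{i=0}^Mg_i\omega_{M-i}^{q^i}=1$.
Letting $M\to\infty$, we obtain $\sum_{i\geq0}g_i\omega_*^{q^i}=1$. Therefore
$$\sum_{n\geq1}h_n\omega_*^nx^{n-1}=\frac{\omega_*}{\sum_{i\geq0}g_i\omega_*^{q^i}(1-x)^{q^i}}
=\frac1{1-x}\Bigl(1+\sum_{i\geq1}g_i\omega_*^{q^i-1}(1-x)^{q^i-1}\Bigr)^{-1}.$$
Expand the right side. Apart from $1/(1-x)$, each term contains a product $g_{i_1}\cdots g_{i_l}$ with $i_1,\dots,i_l\geq1$.
Such a term is a polynomial in $x$ of degree less than $D:=\sum_jq^{i_j}$, and it is divisible by $(y-1)^{D/q}$.
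Hence $h_n\omega_*^n-1$ has order at least $n/q$.

This proves $v(s_n)\geq n/q$.
It also shows that $\ol h_n$ agrees with $\eta^{-n}=y^{n/(q-1)}$ to order at least $n/q$, which determines $\ol h_n$.
\end{proof}

For $\beta\in\Z_p$, let $B(\beta)$ be the set of $j\geq0$ with $\binom\beta j\not\equiv0\bmod p$.

\begin{lemm}\label{lucas}
Let $\kappa<\nu$ be consecutive elements of $B(\beta)$, and let $P$ be the largest power of $p$ dividing $\nu$.
Let $b\in[0,P)$ be the residue of $\beta$ modulo $P$.
\begin{itemize}
\item[$(1)$] We have $\kappa=\nu-P+b$ and $\beta-\kappa\in P\Z_p^\times$. If $\nu>2\kappa$, then $\nu=P$.
\item[$(2)$] Modulo $p$, the polynomial $\sum_{j\leq\kappa}\binom\beta j(y-1)^j$ is $y^b$ times a polynomial in $y^P$. It equals $y^\kappa$ if $\nu=P$.
\end{itemize}
\end{lemm}

\begin{proof}
By Lucas' theorem, $j\in B(\beta)$ if and only if no $p$-adic digit of $j$ exceeds the corresponding digit of $\beta$.
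So $\kappa$ is obtained from $\nu$ by lowering the last non-zero digit by one and copying the digits of $\beta$ below it.
If $\nu\geq2P$, then $\kappa\geq\nu-P\geq\nu/2$. This proves (1).
For (2), truncate the expansion of $y^\beta=y^b(1+(y-1)^P)^{(\beta-b)/P}$ below degree $\nu$.
\end{proof}

Let $n$ be prime to $p$.
Let $\kappa_n<n/q\leq\nu_n$ be the consecutive elements of $B(n/(q-1))$ on either side of $n/q$.
They exist, because this set either is infinite or contains the integer $n/(q-1)$.
Let $P_n$ be the largest power of $p$ dividing $\nu_n$.
Lemmas \ref{sn} and \ref{lucas} give
\begin{equation}\label{inv}
\deg\ol h_n=\kappa_n,\qquad\ol s_n(1)=1,\qquad v(\ol s_n^{\,m})=\nu_n\ \ (p\nmid m),\qquad n=c_nP_n+(q-1)\kappa_n,
\end{equation}
where $c_n$ is a positive integer prime to $p$.
Moreover, $\ol s_n$ is a polynomial in $\eta^{P_n}$ whose lowest term has degree $c_nP_n$.
If $\nu_n=P_n$, then $\ol s_n=\eta^{c_nP_n}$.

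The next proposition deals with the cases which the first reduction does not decide.

\begin{prop}\label{second}
Let $m\geq2$ and $n$ be prime to $p$.
Assume that $w:=mn$ is ``even'', that $w\neq q-1$, and that $\nu_n\geq w/q$.
Then $m$ divides $q-1$, and we can write $s_n^m=U'+\mu U''$ with $U',U''\in\eta\cR$ and $\mu\in F_\infty^\times$ such that
$$v(U'^{+})\geq w/q,\qquad\|U''\|=1,\qquad n/q\leq v(\ol{U''})<w/q.$$
\end{prop}

\begin{proof}
We omit the index $n$ from $\kappa$, $\nu$, $P$ and $c$.
As $\nu\geq2n/q>2\kappa$, we have $\nu=P$ and $\ol h_n=y^\kappa$.
Now $w=mcP+m(q-1)\kappa\leq qP$, while $mc$ is prime to $p$ and divisible by $q-1$. Hence
\begin{equation}\label{family}
mc=q-1,\qquad m(q-1)\kappa\leq P.
\end{equation}
In particular $q\geq3$.
If $\kappa=0$, then $P$ divides $n$, so $P=1$ and $w=q-1$.
Thus $\kappa\geq1$, and (\ref{family}) gives $q\kappa<P$.

Consider the Laurent series
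$$J:=\eta^{-cP}s_n=y^{-\kappa}h_n\prod_{i\geq0}\bigl(1-tY^{-q^i}\bigr)^n=\sum_{j\in\Z}\gamma_jy^j,$$
which converges for $y\neq0$.
We have $|\gamma_0|=1$, and $|\gamma_j|<1$ for $j\neq0$.
Put $\lambda:=|t|^{q-1}$.
We shall locate the largest $\gamma_j$ with $P\nmid j$ by looking at the circles $|y|=\lambda^{-1}$ and $|y|=\lambda^q$.

On the first circle, $x:=t/Y$ has absolute value $1$.
The terms of $y^{-\kappa}h_n$ of positive degree in $y$ are smaller there than the constant term.
So a scalar multiple of $J$ reduces to $(1-x)^nb(x)$, where $0\neq b\in\Fq[x]$ and $\deg b\leq\kappa$.
Modulo $x^P$ this is $(1-x)^{(q-1)\kappa}b(x)$, a non-constant polynomial of degree at most $q\kappa<P$.
Let $a$ be the least positive exponent occurring in it.
If $a>2\kappa$, then $b(0)\neq0$, and $b/b(0)$ agrees with $(1-x)^{-n}$ to order exactly $a$.
In that case $a$ is the first element of $B(-n)$ after $\kappa$, so it is a power of $p$ by Lemma \ref{lucas}.
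We have shown that
\begin{equation}\label{a}
1\leq a\leq q\kappa,\qquad a\leq\max\{2\kappa,P/p\},\qquad|\gamma_{-a}|\lambda^a=\max_j|\gamma_j|\lambda^{-j}\geq1.
\end{equation}
On the second circle, Lemma \ref{sn} gives $|\gamma_j|\leq\lambda^{n-1-q\kappa-qj}$ for all $j$.

Let $\mu$ be a coefficient of largest absolute value among the $\gamma_j$ with $P\nmid j$.
Then $\lambda^{-a}\leq|\gamma_{-a}|\leq|\mu|<1$.
By the two estimates, $|\gamma_j|=|\mu|$ implies
$$-a\leq j\leq a':=(n-1-q\kappa+a)/q.$$
Note that $a'\geq0$.
The reduction $Q(y)$ of $\mu^{-1}\sum_{P\nmid j}\gamma_jy^j$ is therefore a non-constant Laurent polynomial with exponents in $[-a,a']$.
Using $a\leq q\kappa$, we get
$$v(Q)\leq a+a'\leq(n-1+qa)/q.$$

We claim that $qa\leq(m-1)n$.
By (\ref{family}) we have $n\geq q(q-1)\kappa\geq2q\kappa$, which settles the case $a\leq2\kappa$.
If $a\leq P/p$, we use
$$(m-1)n\geq(m-1)cP=(q-1)(1-1/m)P\geq qP/p.$$
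The last inequality holds for $p\geq3$ because $m\geq2$ and $q\geq3$. It holds for $p=2$ because then $m\geq3$ and $q\geq4$.
This proves the claim, and hence $v(Q)<w/q\leq P$.

Finally, write $s_n=s'+\mu s''$ with $s':=\eta^{cP}\sum_{P\mid j}\gamma_jy^j$.
Then $\ol{s'}=\eta^{cP}$ and $\ol{s''}=\eta^{cP}Q$.
Since $v(s_n)\geq n/q$ and $v(s')\geq P$, we have $v(Q)\geq n/q$.
Put $U':=s'^m$ and $U'':=(s_n^m-U')/\mu$.
Then $U'^{+}$ is a series in $\eta^P$, and $\ol{U''}=m\eta^{mcP}Q$.
Thus $v(U'^{+})\geq P$ and $v(\ol{U''})=v(Q)$, as required.
\end{proof}

\begin{coro}\label{single}
Let $m$ and $n$ be prime to $p$. If $s_n^m$ is exact, then either $m=1$ and $n$ is ``even'', or $mn=q-1$.
\end{coro}

\begin{proof}
By Lemma \ref{exact} and (\ref{inv}), $w:=mn$ is ``even'' and $\nu_n\geq w/q$.
Suppose that $m\geq2$ and $w\neq q-1$, and apply Proposition \ref{second}.
Lemma \ref{exact} gives $v(U''^{+})\geq w/q$. This contradicts (\ref{plus}).
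\end{proof}

\subsection{End of the proof}
Let $m$ be prime to $p$, and let $X_0,X_1,\dots$ be variables.
The $i$-th component of the Witt vector $\sum_d[X_d^m]$ is a symmetric function of degree $r=mp^i$ with integer coefficients.
The $i$-th ghost component is $\sum_dX_d^r$.
By Newton's formula, the $i$-th component is therefore $\pm me_r$ plus a polynomial in the elementary symmetric functions $e_1,\dots,e_{r-1}$.

Substituting $X_d=s_n^{(d)}$, we obtain $\bx_{n,m}=(x_{n,m,i})_{i\geq0}\in W(\LL)$ such that
\begin{equation}\label{xz}
\bx_{n,m}-\bx_{n,m}^{(1)}=[s_n^m],\qquad K_0(z_{n,j}\mid j\leq r)=K_0(x_{n,m,i}\mid mp^i\leq r)\quad\text{for all }r.
\end{equation}
We must remove the initial algebraic components before we can use Lemma \ref{witt}.

\begin{lemm}\label{shift}
Let $m$ and $n$ be prime to $p$. Put $w:=mn$ and $\bx=(x_0,x_1,\dots):=\bx_{n,m}$.
Let $i\geq0$, and assume that $x_0,\dots,x_{i-1}$ are algebraic over $K_0$.
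\begin{itemize}
\item[$(1)$] There is $\bx'\in W(\LL)$ with $K_0(x'_0,\dots,x'_l)=K_0(x_0,\dots,x_{i+l})$ for all $l\geq0$,
such that $\bU:=\bx'-\bx'^{(1)}$ lies in $W(K_0)$ and its $0$-th component satisfies
$$U_0\in\cA_{wp^i},\qquad\|U_0\|\leq1,\qquad v(\ol U_0)=\nu_n.$$
\item[$(2)$] If $x_i$ is also algebraic over $K_0$, then $(n,mp^i)$ is exceptional.
\end{itemize}
\end{lemm}

\begin{proof}
(1) By induction on $i$, we construct $\bG=(G_0,\dots,G_{i-1},0,0,\dots)$ such that
\begin{equation}\label{G}
[s_n^m]-\bG+\bG^{(1)}=V^i\bU
\end{equation}
for some $\bU\in W(K_0)$, where $G_j,G_j^{(1)}\in\cA_{wp^j}$, $G_j^{(1)}=\vp G_j$, $\|G_j\|\leq1$ and $G_j(1)=0$.
For $i=0$ we take $\bG=0$.

Suppose that $\bG$ is given.
The polynomials defining Witt addition and subtraction are isobaric with integer coefficients. So $U_0\in\cA_{wp^i}$ and $\|U_0\|\leq1$.
By (\ref{xz}) and (\ref{G}), the first $i$ components of $\bx-\bG$ are fixed by the twist.
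Hence $\bx=\bG+\mathbf{c}+V^i\bx'$ with $\mathbf{c}\in W(F)$, and $\bx'-\bx'^{(1)}=\bU$.
This gives the equality of fields.
If $x_i$ is algebraic over $K_0$, then so is $x_0'$, and $U_0=G_i-G_i^{(1)}$ is exact by Lemma \ref{weight}.
By Lemma \ref{exact}, the vector $\bG+V^i[G_i]$ then has the required properties for $i+1$.

It remains to compute $v(\ol U_0)$. Put $\sigma:=\ol s_n^{\,m}$.
Reduce (\ref{G}) and subtract its value at $\eta=1$.
The reduction of $\vp G_j$ is constant, so we obtain
$$[\sigma]-[1]=\ol\bG+V^i\bigl(\ol\bU-\ol\bU(1)\bigr)\qquad\text{in }W(\Fq[\eta]).$$
Thus $\ol U_0-\ol U_0(1)=D_i(\sigma)$, where $D_j\in\Z[X]$ are the components of $[X]-[1]$.
They satisfy $D_j(1)=0$ and $\sum_{j\leq i}p^jD_j^{p^{i-j}}=X^{p^i}-1$.
Differentiating at $X=1$ gives $D_i'(1)=1$.
Therefore $v(\ol U_0)=v(\sigma)=\nu_n$.

(2) We saw in (1) that $s_n^m$ and $U_0$ are exact.
Corollary \ref{single} shows that $(n,m)$ is of type (R1) or (R2). This settles the case $i=0$.
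For both types $\nu_n\leq w/(q-1)$, since $w/(q-1)$ belongs to $B(n/(q-1))$ and is at least $n/q$.
On the other hand, Lemma \ref{exact} gives $\nu_n\geq wp^i/q$.
For $i\geq1$ this forces $q=2$, $i=1$ and $\nu_n=w$; then also $m=1$.
If $n\geq3$, then $n-1\in B(n)$ and $n-1\geq n/2$, so $\nu_n<n$.
Hence $n=1$, and we are in case (R3).
\end{proof}

\begin{prop}\label{crit}
Let $N$ be a set of positive integers prime to $p$ with the following property.
\begin{itemize}
\item[$(*)$] If $w$ is prime to $p$ and has at least two divisors in $N$, then no non-trivial $F$-linear combination of the $s_n^{w/n}$, with $n\in N$ and $n\mid w$, is exact.
\end{itemize}
Then $\pit$ and the $\zeta(\{n\}^r)$, with $n\in N$ and $(n,r)$ not exceptional, are algebraically independent over $\kb$.
\end{prop}

\begin{proof}
We may assume that $N$ is finite.
For $n\in N$ and $p\nmid m$, let $i(n,m)$ be the least $i$ such that $x_{n,m,i}$ is transcendental over $K_0$.
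It exists by Lemma \ref{shift} (2), and $(n,mp^i)$ is exceptional for all $i<i(n,m)$.
Let $\bx'_{n,m}$ be the vector given by Lemma \ref{shift} (1) for $i=i(n,m)$.

We group the $0$-th components of these vectors according to $w=mn$.
If $w$ has at least two divisors in $N$, then $(*)$ and Lemma \ref{weight} show that $i(n,m)=0$ throughout the group.
The corresponding $U_0$ are then the $s_n^{w/n}$, and they have no non-trivial exact combination.
If the group has one member, its $U_0$ is not exact, since otherwise $x_0'$ would lie in $K_0$.
So the $0$-th components are algebraically independent over $K_0$ by Lemma \ref{weight}.

By Lemma \ref{witt}, all components of the $\bx'_{n,m}$ are algebraically independent over $K_0$.
Hence so are the $x_{n,m,i}$ with $i\geq i(n,m)$.
These include all $x_{n,m,i}$ for which $(n,mp^i)$ is not exceptional.

Fix $r$, and let $E$ be the set of non-exceptional pairs $(n,j)$ with $n\in N$ and $j\leq r$.
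By (\ref{xz}), the field on the left of (\ref{tdeg}) has transcendence degree at least $1+\#E$.
By (R1)--(R3), it is generated by $\pit$ and the $\zeta(\{n\}^j)$ with $(n,j)\in E$.
These generators are therefore algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition $(*)$ is empty for $N=\{n\}$, so Proposition \ref{crit} applies.
\end{proof}

\section{Proof of Theorem \ref{joint}}\label{proof2}
We verify condition $(*)$. First we show that the fractions $\kappa_n/n$ for $n\in N$ are distinct.

In case $(a)$, choose a power $P$ of $p$ with $P\equiv n\bmod q-1$ and $n/q<P\leq n$.
Then $\kappa:=(n-P)/(q-1)<n/q$, and $y^{n/(q-1)}\equiv y^\kappa$ modulo $(y-1)^P$.
So $\ol h_n=y^\kappa$, and $\kappa_n/n=(1-P/n)/(q-1)$ determines $n$.
In case $(b)$ we have $1\leq\kappa_n<n$, because $1\in B(n/(q-1))$ and $n>q$.
An equality $\kappa_n/n=\kappa_{n'}/n'$ with $n$ and $n'$ coprime would force $n\mid\kappa_n$, which is impossible.

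Now let $w$ be prime to $p$, with at least two divisors in $N$.
Suppose that
$$U=\sum_{n\in N,\ n\mid w}a_ns_n^{w/n},\qquad a_n\in F,\quad\max_n|a_n|=1,$$
is exact. Put $I:=\{n\mid|a_n|=1\}$.
We have $\ol U=\eta^wh$ with $h:=\sum_{n\in I}\ol a_n\ol h_n^{\,w/n}$.
The summands of $h$ have distinct degrees, all less than $w/q$. In particular $h\neq0$.

By Lemma \ref{exact}, $v(\ol U)\geq w/q$.
So $h$ agrees with $h(1)y^{w/(q-1)}$ to order at least $w/q$, and hence $h=h(1)\ol h_w$.
Thus $h(1)\neq0$, and $w$ is ``even'' by the same lemma.
After scaling by an element of $\Fq^\times$, we obtain
\begin{equation}\label{red}
\ol U=\sum_{n\in I}\ol a_n\ol s_n^{\,w/n}=\ol s_w.
\end{equation}
We derive a contradiction in each case.

\begin{proof}[Case $(a)$]
Put $e:=w/(q-1)$ and $z:=y^{q-1}$.
The elements of $N$ are prime to $q-1$, so those which divide $w$ also divide $e$. In particular $e>1$.
Each $\ol h_n^{\,w/n}$ is a monomial in $z$ of degree less than $e/q$.
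The polynomial $h$ agrees with $z^{e/(q-1)}$ at $z=1$ to order at least $w/q\geq2e/q$.
Therefore $\nu_e>2\kappa_e$, and $h$ is a monomial by Lemma \ref{lucas}.

So $I$ has a single element $n$, and $\nu_n=v(\ol U)\geq w/q$.
Proposition \ref{second} applies with $m=w/n\geq q-1$. It gives $m=q-1$, so $n=e$.
Dividing $U$ by $a_n$, we may write
$$U-U'=\mu U''+\sum_{n'\neq n}a_{n'}s_{n'}^{w/n'},\qquad v\bigl((U-U')^+\bigr)\geq w/q.$$
Divide by the largest of $\mu$ and the $a_{n'}$, and reduce.
By (\ref{plus}) we find $b,b_{n'}\in\Fq$, not all zero, such that
$$v(b\,\ol{U''}+T)\geq w/q,\qquad T:=\sum_{n'\neq n}b_{n'}\ol s_{n'}^{\,w/n'}.$$
Since $v(\ol{U''})\geq e/q$, we get $v(T)\geq e/q$.
Hence $\eta^{-w}(T-T(1)\ol s_n^{\,m})$ vanishes at $z=1$ to order at least $e/q$.
It is a polynomial in $z$ of degree less than $e/q$, so it is zero.
The monomials in it are distinct, so every $b_{n'}$ vanishes.
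Then $b\neq0$ and $v(\ol{U''})\geq w/q$, contrary to Proposition \ref{second}.
\end{proof}

\begin{proof}[Case $(b)$]
For $n\in I$, the integer $w/n$ is divisible by another element of $N$, so $w/n>q$.
Proposition \ref{second} then shows that $\nu_n<w/q$.
As $v(\ol U)\geq w/q$, the minimum of $\nu_n$ on $I$ is attained at least twice.

Put $P:=\min_{n\in I}P_n$.
The lowest terms of the $\ol s_n^{\,w/n}$ have the distinct degrees $c_nP_nw/n$.
Take the least of these degrees among the $n\in I$ with $P_n=P$.
The corresponding term does not cancel in (\ref{red}), because the summands with $P_n>P$ are polynomials in $\eta^{pP}$.
Hence $P_w\leq P$.

Now let $n\in I$ have the largest $\kappa_n/n$, and put $m:=w/n$.
Comparing degrees in $h=\ol h_w$, we obtain
$$\frac wq-P\leq\nu_w-P_w\leq\kappa_w=m\kappa_n\leq\frac{m(n-1)}q.$$
Thus $m\leq qP$.
By (\ref{inv}), every element of $I$ is at least $P+q-1$.
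The elements other than $n$ are pairwise coprime divisors of $m$, and a product of two of them would exceed $qP$.
Therefore $I=\{n,n'\}$, with $\nu_n=\nu_{n'}=:\nu$ and $P_n=P_{n'}=P$.
From $q(\nu-P)\leq q\kappa_{n'}<n'\leq qP$ we get $\nu=P$.

It follows that $\ol U=\ol a_nZ^\gamma+\ol a_{n'}Z^{\gamma'}$, where $Z:=\eta^P$ and $p\nmid\gamma\gamma'$.
As a polynomial in $Z$, $\ol U-1$ vanishes at $Z=1$ to order at least
$$\frac{w}{qP}\geq\frac{nn'}{qP}\geq\frac{(P+q-1)(P+q)}{qP}>2.$$
Applying $Z\,d/dZ$ up to two times, we find
$$\ol a_n+\ol a_{n'}=1,\qquad\ol a_n\gamma+\ol a_{n'}\gamma'=0,\qquad\ol a_n\gamma^2+\ol a_{n'}\gamma'^2=0.$$
The last two equations give $\gamma\equiv\gamma'\bmod p$. The first two then give $\gamma\equiv0\bmod p$, a contradiction.
\end{proof}

Thus $(*)$ holds in both cases, and Theorem \ref{joint} follows from Proposition \ref{crit}.

\end{document}
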